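\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sK{{\mathcal K}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\td{\widetilde\delta}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title[Non-symmetric resurrected stable processes]{Boundary classification and heat kernel estimates for non-symmetric resurrected stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a strictly $\alpha$-stable process in $\R^d$, not necessarily symmetric, which is resurrected or censored whenever it leaves a $C^{1,\eta}$ open set. Through the Lamperti transform, each boundary point determines a L\'evy process. We show that the boundary is reached exactly on the part where this L\'evy process has negative mean, and we give sharp two-sided estimates of the joint law of the hitting time and the hitting place. These results follow from sharp two-sided heat kernel estimates for a class of non-symmetric operators whose jump kernels may blow up or decay at the boundary. The forward and backward boundary exponents vary along the boundary and are given by the two zeros of the Laplace exponent of the L\'evy process.
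\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $d\ge1$ and $\alpha\in(0,2)$. Let $\nu$ be a Borel function on $\R^d\setminus\{0\}$, homogeneous of degree $-d-\alpha$, with $\nu(u)\asymp|u|^{-d-\alpha}$. If $\alpha=1$, we assume that $u\nu(u)$ has mean zero on the unit sphere. Let $Z$ be the strictly $\alpha$-stable process with generator
$$
\sA f(x)=\int_{\R^d}\big(f(x+u)-f(x)-\nabla f(x)\cdot u^{(\alpha)}\big)\nu(u)\,du ,
$$
where $u^{(\alpha)}$ is $0$, $u\1_{(|u|\le1)}$ or $u$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

Throughout, $D\subset\R^d$ is a bounded $C^{1,\eta}$ open set, $\eta\in(0,1)$, or a half-space. We write $\delta(x)={\rm dist}(x,\partial D)$, $\bar x$ for a boundary point nearest to $x$, and $\sigma$ for the surface measure. For $z\in\partial D$, let $n_z$ be the inward unit normal, $d_z(x):=(x-z)\cdot n_z$ and $H_z:=\{d_z>0\}$.

To \emph{resurrect} $Z$ means to return it to $D$ with a density $\Pi(w,\cdot)$ whenever it jumps to a point $w\notin\overline D$. The resulting process has jump kernel
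\begin{equation}\label{e:q}
J(x,y)=\nu(y-x)+q(x,y),\qquad q(x,y)=\int_{\overline D^c}\nu(w-x)\Pi(w,y)\,dw .
\end{equation}
Our model return kernels are
\begin{equation}\label{e:Pi}
\Pi(w,y)=\mathfrak p\,\frac{\delta(y)^{\beta-1}g(y-w)}{N(w)},\qquad N(w):=\int_D\delta(u)^{\beta-1}g(u-w)\,du ,
\end{equation}
where $0<\beta<\gamma$, $\mathfrak p\in(0,1]$, and $g(u)\asymp|u|^{1-d-\gamma}$ is Borel and homogeneous. With probability $1-\mathfrak p$ the process is killed instead of being returned. The choice $\beta=\mathfrak p=1$, $g=\nu$ gives the non-symmetric version of the nonlocal Neumann process of \cite{DROV17,Von21}. If the jumps out of $D$ are simply suppressed, one gets the \emph{censored} process, introduced in \cite{BBC03} for isotropic $Z$.

Kim, Song and Vondra\v{c}ek \cite{KSV23} treated $D=(0,\infty)$, where \eqref{e:Pi} is their main family of examples. There the resurrected process is a positive self-similar Markov process (pssMp). They used the Lamperti transform \cite{Lam72} to decide whether it reaches $0$, and they showed that $J$ may blow up at $0$. In a general set there is no Lamperti transform, and the process need not be symmetric. We determine whether it reaches the boundary, where and when it does so, and the order of its transition density.

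We work in a framework that covers all of these processes. Let $q$ and $V$ be real Borel functions on $D\times D$ and $D$, let $J(x,y):=\nu(y-x)+q(x,y)$, and for $f\in C^2(D)$ put
$$
Lf(x):=\int_{\R^d}\Big(\1_D(y)f(y)J(x,y)-\big(f(x)+\nabla f(x)\cdot(y-x)^{(\alpha)}\big)\nu(y-x)\Big)dy+V(x)f(x).
$$
Thus $Lf=\sA(f\1_D)+\int_Dq(\cdot,y)f(y)dy+Vf$ when the terms converge separately. Resurrection corresponds to \eqref{e:q} and $V=0$. Censoring corresponds to $q=0$ and $V(x)=\int_{D^c}\nu(w-x)dw$. We make four assumptions.

\smallskip\noindent
\textbf{(A1)} Size: There is a continuous $\sB:(0,1]^2\to(0,\infty)$ such that
$$
J(x,y)\asymp|x-y|^{-d-\alpha}\,\sB\Big(\frac{\delta(x)}R,\frac{\delta(y)}R\Big),\qquad R:=|x-y|+\delta(x)+\delta(y).
$$
Moreover, $|V|\le C\delta^{-\alpha}$, and $|q(x,y)|\le C\delta(x)^{-d-\alpha}$ if $|x-y|\le\delta(x)/2$.

\smallskip\noindent
\textbf{(A2)} Weak scaling: There are real numbers $b_0<\alpha$, $b_1<\alpha$, $b_2<1$ such that $\wt\sB(s_1,s_2):=s_1^{b_1}s_2^{b_2}\sB(s_1,s_2)$ is almost increasing and doubling in each variable. If $s'$ is obtained from $s=(s_1,s_2)$ by increasing only the $i$-th coordinate, then
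\begin{equation}\label{e:b0}
\wt\sB(s')\le C\big(s_i'/(s_1\wedge s_2)\big)^{b_0}\,\wt\sB(s).
\end{equation}

\noindent
\textbf{(A3)} Tangent operators: For each $z\in\partial D$ there are a function $V_z=v_zd_z^{-\alpha}$, $v_z\in\R$, and a kernel $q_z$ on $H_z\times H_z$, invariant under translations parallel to $\partial H_z$ and homogeneous of degree $-d-\alpha$ about $z$, such that
$$
s^{d+\alpha}|q(x,y)-q_z(x,y)|+s^\alpha|V(x)-V_z(x)|\le Cs^{\eta_0}
$$
for $s\le s_0$ and $x,y\in K_z(s):=\{u\in D:|u-z|<s,\ d_z(u)>s^{1+\eta_0}\}$. Here $C$, $s_0>0$ and $\eta_0\in(0,\eta/2]$ do not depend on $z$.

\smallskip
Let $L_z$ be the operator on $H_z$ built from $q_z$ and $V_z$. By invariance,
\begin{equation}\label{e:phi}
L_z(d_z^{\,\theta})=\varphi_z(\theta)\,d_z^{\,\theta-\alpha},\qquad\theta\in I:=(b_2-1,\alpha-b_1),
\end{equation}
and $\varphi_z$ is strictly convex, see Lemma \ref{l:phi}. When $L_z$ generates a Markov process, its normal coordinate is a pssMp, and $\varphi_z$ is the Laplace exponent of the corresponding L\'evy process $\xi^z$.

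\smallskip\noindent
\textbf{(A4)} Cram\'er condition: Each $\varphi_z$ has two zeros $\theta_-(z)\le\theta_+(z)$, counted with multiplicity, in a compact subset of $I$ independent of $z$.

\smallskip
The kernel $J$ may blow up or decay at the boundary, independently in its two variables. Put $\wh\theta_+:=\alpha-1-\theta_-$. For $r>0$ let $\delta_r:=\delta+r$, $R_r=R_r(x,y):=|x-y|+\delta_r(x)+\delta_r(y)$, and
\begin{gather*}
w_r(x,y):=(|x-y|+r)^{-d-\alpha}\,\sB\Big(\frac{\delta_r(x)}{R_r},\frac{\delta_r(y)}{R_r}\Big),\qquad x,y\in\overline D,\\
h_r(x):=\Big(1\wedge\frac{\delta(x)}r\Big)^{\theta_+(\bar x)},\qquad
\wh h_r(y):=\Big(1\wedge\frac{\delta(y)}r\Big)^{\wh\theta_+(\bar y)}.
\end{gather*}
Let $p(t,x,y)$ be the minimal heat kernel of $L$, defined in Subsection \ref{ss:hk}.

\begin{thm}\label{t:hk}
Suppose that {\bf(A1)}--{\bf(A4)} hold.

\noindent(1) For every $T>0$, uniformly in $t\le T$ and $x,y\in D$,
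$$
p(t,x,y)\asymp\Phi_t(x,y):=t\,h_r(x)\,\wh h_r(y)\,w_r(x,y),\qquad r=t^{1/\alpha}.
$$
(2) If $D$ is bounded, there is $\lambda_1\in\R$ such that
$$
p(t,x,y)\asymp e^{-\lambda_1t}\,\delta(x)^{\theta_+(\bar x)}\,\delta(y)^{\wh\theta_+(\bar y)},\qquad t\ge1 .
$$
(3) If $D$ is bounded, $d\ge2$ and $\lambda_1>0$, then
$$
\int_0^\infty p(t,x,y)\,dt\asymp|x-y|^{\alpha-d}\,h_{|x-y|}(x)\,\wh h_{|x-y|}(y).
$$
\end{thm}

Suppose now that $L\1=0$. Then $p$ is the transition density of the minimal Markov process $X$ in $D$ with jump kernel $J$ and no killing. Let $\zeta$ be its lifetime, and put
$$
m(z):=\varphi_z'(0)={\bf E}\,\xi^z_1,\qquad m^-:=(-m)\vee0 .
$$
The next theorem shows that $m$ plays the role which the Fichera function \cite{Fic56} plays for degenerate diffusions. Nothing is assumed about the zero set of $m$.

\begin{thm}\label{t:hit}
Suppose that $D$ is bounded, $L\1=0$ and {\bf(A1)}--{\bf(A4)} hold. Let $x\in D$.

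\noindent(1) The limit $X_{\zeta-}\in\partial D$ exists $\P_x$-a.s.\ on $\{\zeta<\infty\}$, and uniformly in $x$,
\begin{equation}\label{e:joint}
\P_x(\zeta\in dt,\ X_{\zeta-}\in dz)\asymp m^-(z)\,k_t(x,z)\,dt\,\sigma(dz).
\end{equation}
Here $k_t(x,z):=r\,h_r(x)w_r(x,z)$ for $t=r^\alpha\le1$, and $k_t(x,z):=e^{-\lambda_1t}\delta(x)^{\theta_+(\bar x)}$ for $t>1$.

\noindent(2) If $m\ge0$ on $\partial D$, then $\zeta=\infty$ a.s., and $X$ has a unique invariant probability measure. Its density is comparable to $\delta(y)^{\wh\theta_+(\bar y)}$.

\noindent(3) Otherwise $\lambda_1>0$, $\zeta<\infty$ a.s., and the law of $X_{\zeta-}$ is equivalent to the restriction of $\sigma$ to $\{m<0\}$. If $d\ge2$, then
\begin{equation}\label{e:poisson}
\P_x(X_{\zeta-}\in dz)\asymp m^-(z)\,\frac{\delta(x)^{\theta_+(\bar x)}}{|x-z|^{d-1+\theta_+(\bar x)}}\,\sigma(dz).
\end{equation}
\end{thm}

Our third result applies both theorems to the model processes, with no restriction on the parameters. Let $\psi$ be the digamma function and
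$$
\wh\rho_z:=\P_0(Z_1\cdot n_z<0),\qquad c_z:=\int_{u\cdot n_z<-1}\nu(u)\,du .
$$

\begin{thm}\label{t:ex}
(1) Every resurrected process with return kernel \eqref{e:Pi} satisfies {\bf(A1)}--{\bf(A4)}, with
\begin{gather}
\sB(s_1,s_2)=s_2^{\beta-1}\Big(\int_{s_1}^2u^{\gamma-\beta-\alpha-1}du+\int_{s_2}^2u^{-\beta}du\Big),\label{e:B}\\
\varphi_z(\theta)=c_z\frac{\Gamma(\alpha-\theta)\Gamma(1+\theta)}{\Gamma(\alpha)}\Big(\mathfrak p\,\frac{\Gamma(\beta+\theta)\Gamma(\gamma-\beta-\theta)}{\Gamma(\beta)\Gamma(\gamma-\beta)}-\frac{\sin\pi(\alpha\wh\rho_z-\theta)}{\sin\pi\alpha\wh\rho_z}\Big).\label{e:phi-ex}
\end{gather}
If $\mathfrak p=1$, then $m(z)=c_z\big(\pi\cot(\pi\alpha\wh\rho_z)+\psi(\beta)-\psi(\gamma-\beta)\big)$.

\noindent(2) The censored process satisfies {\bf(A1)}--{\bf(A4)} with $\sB=1$, and $m(z)=c_z\big(\pi\cot(\pi\alpha\wh\rho_z)+\psi(\alpha)-\psi(1)\big)$.
\end{thm}

Every direction is a normal of a bounded $C^{1,\eta}$ set. So for the censored and fully resurrected processes, finiteness of $\zeta$ does not depend on the bounded set $D$, although often only a part of $\partial D$ is reached, see Example \ref{ex:disc}. In a half-space, scaling extends Theorem \ref{t:hk}(1) for the model processes to all $t>0$. For $d=1$ this gives sharp transition density estimates for the corresponding pssMps of \cite{KSV23}.

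We now describe earlier work. The isotropic censored process in a bounded Lipschitz set reaches the boundary if and only if $\alpha>1$ \cite{BBC03}. Its Green function and heat kernel were estimated in \cite{CK02,CKS10}. Symmetric kernels that blow up at the boundary were studied in \cite{KSV25}, and symmetric decaying kernels in \cite{CKSV24} and the papers cited there. The closest results are those of Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV26a,CKSV26b}. They obtain an estimate of the form in Theorem \ref{t:hk} for \emph{symmetric} blowing-up kernels in $C^{1,\eta}$ sets, with one constant exponent, in the setting of Dirichlet forms. For non-symmetric stable processes \emph{killed} on leaving $D$, direction-dependent exponents appear in \cite{Jus21,DRSV22} and heat kernel estimates in \cite{Lez23,CS25}. That is the case $q=V=0$, where $\theta_+-\theta_-=1$. The one-dimensional formulas for $\varphi_z$ and $m$ are those of \cite{KSV23}.

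To our knowledge, Theorems \ref{t:hk} and \ref{t:hit} are new for non-symmetric resurrected processes, and even for the non-symmetric censored process in a ball. They do not contain all of \cite{CKSV26b}, which allows more general behavior of $J$ at the diagonal and more unbounded sets. We also do not construct extensions of $X$ beyond $\zeta$.

Several tools are borrowed. Condition {\bf(A3)} is modeled on condition (B2) of \cite{CKSV26a}. Barriers made from two powers of the distance are used in \cite{BBC03,CKSV26a}, and barriers with variable powers in \cite{DRSV22,CS25}. Supermedian weights and self-improving bounds are used for Hardy potentials in \cite{BGJP19,JW20}. The main point of our proof is that the whole expected profile $\Phi_t$, including its off-diagonal factor, is comparable to a strict supersolution in each variable. The upper bound then follows from a single averaging argument, which needs no Dirichlet form, Harnack inequality or boundary Harnack principle.

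{\bf Organization of the paper}: Section \ref{s:prelim} contains preliminaries and a convolution inequality for $w_r$. Section \ref{s:barrier} constructs the supersolutions. Theorems \ref{t:hk}, \ref{t:hit} and \ref{t:ex} are proved in Sections \ref{s:hk}, \ref{s:life} and \ref{s:ex}. The verification of {\bf(A3)} for the model processes is in the appendix.

{\bf Notation}: We write $a\wedge b$ and $a\vee b$ for the minimum and maximum. For nonnegative functions or measures, $f\asymp g$ means $C^{-1}g\le f\le Cg$. A function $f$ is almost increasing if $f(s)\le Cf(s')$ for $s\le s'$, and doubling if $f(s)\asymp f(s')$ for $s\le s'\le2s$. Positive constants $c,C$ may change from line to line. We write $U\Subset D$ if $U$ is open and $\overline U$ is a compact subset of $D$, and we fix sets $D_n\Subset D$ increasing to $D$.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometry}
We will use that for $a>-1$, $x\in\R^d$ and $0<s\le C\ell$,
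\begin{equation}\label{e:vol}
\int_{B(x,\ell)\cap\{\delta<s\}}\delta(u)^a\,du\le Cs^{1+a}\ell^{d-1}.
\end{equation}
There is a regularized distance $\td\in C^2(D)$ with $\td\asymp\delta$ such that for $x\in D$ and $z\in\partial D$,
\begin{equation}\label{e:reg}
\begin{gathered}
|\td(x)-d_z(x)|\le C|x-z|^{1+\eta},\qquad|\nabla\td(x)-n_z|\le C|x-z|^\eta,\\
|\nabla^2\td(x)|\le C\delta(x)^{\eta-1}.
\end{gathered}
\end{equation}
Near $\partial D$ it is the Whitney extension \cite[Chapter VI]{Ste70} of the jet $(0,n_z)$. In a half-space, $\td=\delta$. The signed distance to $\partial D$ also satisfies the first bound in \eqref{e:reg}, on both sides of $\partial D$. When a scale $r$ is fixed, we write
$$
\omega:=1\wedge(\td/r)\asymp\delta/\delta_r .
$$
Since $\wt\sB$ is bounded, {\bf(A1)} gives
\begin{equation}\label{e:J}
J(x,u)\le C\ell^{-d-\alpha}\Big(\frac\ell{\delta(x)}\Big)^{b_1}\Big(\frac\ell{\delta(u)}\Big)^{b_2},\qquad\ell=|x-u|\ge\delta(x)/2 .
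\end{equation}

\subsection{Lamperti exponents and duality}
Letting $s\to0$ in {\bf(A3)} shows that $q_z$, $V_z$ and $J_z(x,y):=\nu(y-x)+q_z(x,y)$ satisfy {\bf(A1)} in $H_z$, uniformly in $z$. Hats denote objects built from the dual data $\wh\nu(u)=\nu(-u)$, $\wh q(x,y)=q(y,x)$, $\wh V=V$.

The projection $Z\cdot n_z$ is strictly stable and has jumps of both signs. For $q=V=0$ and $\theta\in(-1,\alpha)$, the exponent in \eqref{e:phi} is
\begin{equation}\label{e:phi0}
\varphi^0_z(\theta)=-c_z\frac{\Gamma(\alpha-\theta)\Gamma(1+\theta)}{\Gamma(\alpha)}\,\frac{\sin\pi(\alpha\wh\rho_z-\theta)}{\sin\pi\alpha\wh\rho_z},
\end{equation}
see \cite[(13.46)]{Kyp14} or \cite[Subsection 2.2]{KSV23}. For $\alpha=1$ the projection is a symmetric Cauchy process plus the drift $b=\pi c_z\cot(\pi\wh\rho_z)$. The drift adds $b\theta$ to the exponent $-\pi c_z\theta\cot(\pi\theta)$, which again gives \eqref{e:phi0}.

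\begin{lemma}\label{l:phi}
The function $\varphi_z$ is analytic on $I$. On compact subsets of $I$ we have $|\varphi_z|\le C$ and $\varphi_z''\asymp1$, uniformly in $z$. Moreover, $\wh\varphi_z(\alpha-1-\theta)=\varphi_z(\theta)$.
\end{lemma}
\pf Convergence, analyticity and the upper bounds follow from \eqref{e:vol} and \eqref{e:J} by summing over dyadic shells. The lower bound follows from
$$
\varphi_z''(\theta)=\int_{H_z}J_z(z+n_z,u)\,d_z(u)^\theta\log^2d_z(u)\,du .
$$
Under duality $\wh\rho_z$ becomes $1-\wh\rho_z$, while $c_z/\sin\pi\alpha\wh\rho_z$ is unchanged. So \eqref{e:phi0} gives the last assertion for $\varphi_z^0$. Let $\bar q(a,b)$ be the integral of $q_z(x,y)$ over $\{y:d_z(y)=b\}$, where $d_z(x)=a$. By translation invariance this is also the integral over $\{x:d_z(x)=a\}$ for fixed $y$. Since $\bar q$ is homogeneous of degree $-1-\alpha$,
$$
\int_0^\infty\bar q(u,1)u^{\alpha-1-\theta}du=\int_0^\infty\bar q(1,u)u^\theta du=\varphi_z(\theta)-\varphi_z^0(\theta).
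$$
These integrals converge absolutely for $\theta$ near $0$. The identity extends to $I$ by analyticity. \qed

Thus $\wh\theta_+$ is the larger zero of $\wh\varphi_z$. The dual data satisfy our assumptions with $b_1$ and $b_2$ interchanged, except possibly the inequalities $b_1<\alpha$, $b_2<1$. From here to the end of Section \ref{s:hk} we use only their consequence $b_1+b_2<1+\alpha$. \emph{All results in that part therefore hold for the dual as well.}

\subsection{The minimal heat kernel}\label{ss:hk}
The transition density of $Z$ satisfies $p^Z(t,x,y)\le Ct(|x-y|+t^{1/\alpha})^{-d-\alpha}$, see \cite{Wat07}. Let $U\Subset D$. Then $q$ and $V$ are bounded on $U\times U$ and $U$. Perturb the semigroup of $Z$ killed outside $U$ by the operator $f\mapsto\int_Uq(\cdot,y)f(y)dy+Vf$. Its norm on $L^1$ and $L^\infty$ is at most $K_U:=\sup_U|V|+|U|\sup_{U\times U}|q|$. The perturbation series defines a semigroup $P_t^U$ with a kernel $p_U$ that is continuous on $U\times U$. Estimating the series term by term gives
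\begin{equation}\label{e:pU}
p_U(t,x,y)=\wh p_U(t,y,x)\le e^{K_Ut}\Big(p^Z(t,x,y)+t\sup_{U\times U}|q|\Big).
\end{equation}

Let $U\Subset U'\Subset D$. Adding and deleting jumps of $Z$ at a bounded rate \cite{Mey75} produces a process $Y$ with jump kernel $\nu(y-x)+q(x,y)\1_{U'\times U'}(x,y)$. With $V':=V+\int_{U'}q(\cdot,y)dy$, we have
\begin{equation}\label{e:FK}
P_t^Uf(x)=\E_x\big[e^{\int_0^tV'(Y_s)ds}f(Y_t);\ t<\tau_U\big],
\end{equation}
where $\tau_U$ is the exit time from $U$. Hence $p_U$ is nonnegative and increases with $U$. We define $p:=\lim_np_{D_n}$ and $P_tf:=\int_Dp(t,\cdot,y)f(y)dy$. The Chapman--Kolmogorov equation and the identity $\wh p(t,x,y)=p(t,y,x)$ pass to the limit.

If $B=B(x,a)$ and $\delta(x)\ge5a$, then $K_B\le Ca^{-\alpha}$. The process $Z$ started at $x$ leaves $B$ by time $t$ with probability at most $Cta^{-\alpha}$. Therefore, for $t\le a^\alpha$,
\begin{equation}\label{e:ball}
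p_B(t,\cdot,\cdot)\le Ct^{-d/\alpha},\qquad P_t^B\1(x)\wedge\wh P_t^B\1(x)\ge1-Cta^{-\alpha}.
\end{equation}

\begin{lemma}\label{l:dynkin}
Let $U\Subset D$ and $K\ge0$. Suppose that $f\in C^2(D)$ is nonnegative on $D\setminus U$ and that $Lf-Kf\le g$ on $U$, with $g$ Borel and bounded on $U$. Then on $U$,
$$
e^{-Kt}P_t^Uf\le f+\int_0^te^{-Ks}P_s^Ug\,ds .
$$
\end{lemma}
\pf Choose $\phi\in C_c^\infty(U')$ with $0\le\phi\le1$ and $\phi=1$ near $\overline U$. Then $L(\phi f)\le Lf$ on $U$. Apply Dynkin's formula for $Y$ to $\phi f$, with potential $V'-K$, up to time $t\wedge\tau_U$. Discard the nonnegative contribution of $\{\tau_U\le t\}$ and use \eqref{e:FK}. \qed

\subsection{The kernel $w_r$}
By doubling, $w_r(x,y)$ changes by a bounded factor if $r$ changes by a bounded factor or if $x,y$ move by $O(r)$. In particular, $\Phi_t\asymp\Phi_{t'}$ if $t\asymp t'$. Since $\wt\sB$ is almost increasing,
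\begin{equation}\label{e:Jw}
J(x,y)\le C\omega(x)^{-b_1}\omega(y)^{-b_2}w_r(x,y)\qquad\text{if }|x-y|\ge cr .
\end{equation}
If also $\delta(x)\wedge\delta(y)\ge cr$, then $J(x,y)\asymp w_r(x,y)$.

\begin{lemma}\label{l:conv}
For $r>0$ and $x,y\in D$,
$$
\int_Dw_r(x,u)w_r(u,y)\,du\le Cr^{-\alpha}w_r(x,y).
$$
\end{lemma}
\pf Let $b:=b_1+b_2$. Increasing $b_0$, we may assume that $(b-1)\vee0<b_0<\alpha$. By duality it suffices to integrate over the set where $\ell:=|u-x|\le|u-y|$. On this set $|u-y|\ge|x-y|/2$.

If $\ell\le\delta_r(x)/2$, then $\delta_r(u)\asymp\delta_r(x)$ and $R_r(u,y)\asymp R_r(x,y)$. Hence $w_r(u,y)\le Cw_r(x,y)$ and $w_r(x,u)\asymp(\ell+r)^{-d-\alpha}$. This part of the integral has the required bound.

If $\ell>\delta_r(x)/2$, then $\delta_r(u)\le3\ell$, $R_r(x,u)\asymp\ell$, and $R_r(u,y)\asymp|u-y|\ge cR_r(x,y)$. We use $d+\alpha-b>0$ and the monotonicity of $\wt\sB$ to replace $R_r(u,y)$ by $R_r(x,y)$ in $w_r(u,y)$. Then \eqref{e:b0}, with $s_1\wedge s_2\ge r/R_r(x,y)$, gives
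$$
w_r(u,y)\le C\Big(\frac{\delta_r(x)}{\delta_r(u)}\Big)^{b_1}\Big(\frac{\delta_r(u)}r\Big)^{b_0}w_r(x,y).
$$
Also $w_r(x,u)\le C\ell^{-d-\alpha}(\ell/\delta_r(x))^{b_1}(\ell/\delta_r(u))^{b_2}$. The integrand is therefore at most
$$
Cw_r(x,y)\,\ell^{-d-\alpha}(\ell/r)^{b_0}\big(\ell/\delta_r(u)\big)^{b-b_0}.
$$
Since $b-b_0<1$, \eqref{e:vol} shows that the shell $\ell\asymp2^kr$ contributes at most $C2^{k(b_0-\alpha)}r^{-\alpha}w_r(x,y)$. Sum over $k\ge0$. \qed

\section{Barriers}\label{s:barrier}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Let $r\le1$. We call $W\in C^2(\R^d)$ \emph{$r$-admissible}, with constant $A$, if for all $x\in D$ we have $W(x)>0$ and
$$
\max_{k\le2}\ \sup_{B(x,r)}r^k|\nabla^kW|\le AW(x),\qquad\int_Dw_r(x,u)W(u)\,du\le Ar^{-\alpha}W(x).
$$
By Lemma \ref{l:conv}, the functions
$$
W_y(x):=r^{-d}\int_D\chi(|x-u|/r)\,w_r(u,y)\,du,\qquad y\in D,
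$$
are $r$-admissible with a constant independent of $r$ and $y$, and $W_y\asymp w_r(\cdot,y)$ on $D$.

Fix $[a_-,a_+]\subset I$, $\eta_1\in(0,1)$ and $C_0>0$. An \emph{exponent} is a function $\vartheta:\overline D\to[a_-,a_+]$, of class $C^2$ in $D$, such that
$$
|\vartheta(x)-\vartheta(y)|\le C_0|x-y|^{\eta_1},\qquad|\nabla^k\vartheta|\le C_0\delta^{\eta_1-k},\quad k=1,2 .
$$
Put
$$
F_\vartheta[W]:=\chi(\td/r)(\td/r)^\vartheta\,W,\qquad F_*[W]:=(1-\chi(\td/r))\,W .
$$

\begin{lemma}\label{l:barrier}
There are $\eps\in(0,\alpha\wedge1)$, $r_0\in(0,1]$ and $C=C(A)$ with the following property. Let $r\le r_0$, let $W$ be $r$-admissible with constant $A$, and let $\vartheta$ be an exponent. If $x\in D$, $z\in\partial D$ and $|x-z|\le4\delta(x)$, then at the point $x$,
$$
\big|LF_\vartheta[W]-\varphi_z(\vartheta(z))\,\td^{-\alpha}F_\vartheta[W]\big|+\big|LF_*[W]\big|\le Cr^{-\alpha}\omega^{\vartheta+\eps-\alpha}W .
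$$
\end{lemma}
\pf Write $F=F_\vartheta[W]$, $F_*=F_*[W]$ and $s=\delta(x)$. Let
$$
\eps_1:=\tfrac12\min\{\alpha-b_1-a_+,\ 1+a_--b_2\}>0,\qquad\eta_2:=\eta_0\wedge(\eta_1/2),
$$
and choose $r_0$ with $C_0r_0^{\eta_1}\le\eps_1$.

\smallskip\noindent
{\bf Step 1: Long jumps.} We have $F+F_*\le C\omega^{a_-}W$. By \eqref{e:vol}, the averages of $\omega^{a_--b_2}$ over the sets $D\cap B(v,r/2)$, $v\in D$, are bounded. On each such set $w_r(x,\cdot)W$ is comparable to a constant. So \eqref{e:Jw} and admissibility give, for each fixed $c>0$,
\begin{equation}\label{e:far}
\int_{D\setminus B(x,cr)}J(x,u)(F+F_*)(u)\,du\le Cr^{-\alpha}\omega(x)^{-b_1}W(x).
\end{equation}
The right side has the required size if $\eps\le\eps_1$.

Let $c_0>0$ be a small constant. Suppose that $s\ge c_0r$. On a ball about $x$ of radius comparable to $r$ we have $r^k(|\nabla^kF|+|\nabla^kF_*|)\le CW(x)$ for $k\le2$. Taylor's formula, {\bf(A1)} and \eqref{e:far} then bound every term in the lemma by $Cr^{-\alpha}W(x)$. Here and below we use that $|\int(u^{(\alpha)}-u\1_{(|u|<a)})\nu(u)du|\le Ca^{1-\alpha}$ for all $a>0$.

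From now on $s<c_0r$. Then $F_*$ vanishes on $D\cap B(x,cr)$, so \eqref{e:far} gives the bound for $LF_*(x)$.

\smallskip\noindent
{\bf Step 2: Decomposition.} Let $\Lambda:=(r/s)^\kappa$, where $\kappa\in(0,\eta_2/6]$ will be chosen below, and put
$$
\sK:=\{u:|u-z|<\Lambda s,\ d_z(u)>s/\Lambda\}.
$$
If $c_0=c_0(\kappa)$ is small, then $\Lambda s\le s_0$, $B(x,s/2)\subset\sK\subset K_z(\Lambda s)\cap B(x,r)$, and $\chi(\td/r)=1$ on $\sK$. Let $G:=F/F(x)$ and $G_0:=(d_z/d_z(x))^{\vartheta(z)}$. Then
\begin{align}
LG(x)-L_zG_0(x)={}&\sA\big((G-G_0)\1_\sK\big)(x)+(V-V_z)(x)\nonumber\\
&+\int_\sK\big(G(u)q(x,u)-G_0(u)q_z(x,u)\big)du\label{e:dec}\\
&+\int_{D\setminus\sK}G(u)J(x,u)du-\int_{H_z\setminus\sK}G_0(u)J_z(x,u)du .\nonumber
\end{align}
We have $L_zG_0(x)=\varphi_z(\vartheta(z))d_z(x)^{-\alpha}$ and $d_z(x)/\td(x)=1+O(s^\eta)$. So it suffices to bound \eqref{e:dec} by $Cs^{-\alpha}(s/r)^\eps$.

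\smallskip\noindent
{\bf Step 3: The set $\sK$.} On $\sK$ we have $G/G_0=\Xi/\Xi(x)$, where
$$
\Xi:=(\td/d_z)^{\vartheta(z)}\,(\td/r)^{\vartheta-\vartheta(z)}\,W/W(x).
$$
By \eqref{e:reg}, the logarithms of these three factors are respectively $O(\Lambda^3s^\eta)$, $O((\Lambda s)^{\eta_1}\log(r/s))$ and $O(\Lambda s/r)$. Hence $|\log\Xi|\le C\Lambda^3(s/r)^{\eta_2}\le C$. Differentiating the same factors gives
$$
s^k|\nabla^k(G-G_0)|\le C(s/r)^{\eta_2}\quad\text{on }B(x,s/2),\qquad k\le2 .
$$
On $\sK$, the quantities $G_0$ and $s^{d+\alpha}|q(x,\cdot)|$ are bounded by fixed powers of $\Lambda$, and $|\sK|\le C(\Lambda s)^d$. Using {\bf(A3)} at the scale $\Lambda s$, we find that the first three terms of \eqref{e:dec} are at most $Cs^{-\alpha}\Lambda^M(s/r)^{\eta_2}$ in absolute value, with $M\ge3$ independent of $\kappa$. We take $\kappa=\eta_2/(2M)$.

\smallskip\noindent
{\bf Step 4: The complement of $\sK$.} Let $u\in D$ and $s/2\le\ell:=|u-x|\le r$. By the choice of $r_0$,
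$$
(r/s)^{|\vartheta(u)-\vartheta(x)|}\le(1/\ell)^{C_0\ell^{\eta_1}}(\ell/s)^{C_0\ell^{\eta_1}}\le C(\ell/s)^{\eps_1}.
$$
Thus $G(u)\le C(\delta(u)/\ell)^{a_-}(\ell/s)^{a_++\eps_1}$, and \eqref{e:J} gives
$$
G(u)J(x,u)\le Cs^{-\alpha}\ell^{-d}(s/\ell)^{\eps_1}(\delta(u)/\ell)^{\eps_1-1}.
$$
If $u\notin\sK$, then $\ell\ge\Lambda s/2$ or $\delta(u)\le2s/\Lambda$. Summing \eqref{e:vol} over dyadic shells, we bound the integral over these $u$ by $Cs^{-\alpha}\Lambda^{-\eps_1}$. The same computation applies to the last integral in \eqref{e:dec}. The points $u\in D$ with $|u-x|>r$ are covered by \eqref{e:far}. The lemma follows with any sufficiently small $\eps\le(\kappa\eps_1)\wedge(\eta_2/2)$. \qed

\begin{corollary}\label{c:holder}
The functions $\theta_\pm$ are H\"older continuous on $\partial D$. For $\theta\in I$, the function $z\mapsto\varphi_z'(\theta)$ is continuous.
\end{corollary}
\pf Let $s=|z-z'|$ be small and $x=z+sn_z$. Apply Lemma \ref{l:barrier} to $(x,z)$ and to $(x,z')$, with $r=r_0$, $W=W_x$ and a constant exponent. This gives $|\varphi_z-\varphi_{z'}|\le Cs^\eps$ on $[a_-,a_+]$, which we choose to contain all the zeros. If $\theta_+(z')\ge\theta_+(z)$, then Lemma \ref{l:phi} and $\varphi_z'(\theta_+(z))\ge0$ give
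$$
c\,(\theta_+(z')-\theta_+(z))^2\le\varphi_z(\theta_+(z'))\le Cs^\eps .
$$
The proof for $\theta_-$ is the same. The last assertion follows from convexity. \qed

Extend $\theta_+$ to $\overline D$ by Whitney's method. The extension takes values between $\inf\theta_+$ and $\sup\theta_+$. For suitable $a_\pm,\eta_1,C_0$ and $\lambda_*>0$, all the functions $\theta_++\lambda$, $0\le\lambda\le\lambda_*$, are exponents. Take the corresponding $\eps$ and $r_0$, and put $\lambda_0:=\lambda_*\wedge(\eps/2)$. By H\"older continuity, $\omega^{\theta_+}\asymp h_r$ for $r\le1$. For $y\in D$ define
$$
f_y:=F_{\theta_+}[W_y]-F_{\theta_++\lambda_0}[W_y]+F_*[W_y].
$$
Then $f_y\asymp h_r\,w_r(\cdot,y)$.

\begin{prop}\label{p:super}
For $r\le r_0$, $y\in D$ and $s>0$,
\begin{equation}\label{e:super}
P_sf_y\le e^{Cs/r^\alpha}f_y,\qquad r^{-\alpha}\int_0^{r^\alpha}P_s(\omega^{\lambda_0-\alpha}f_y)\,ds\le Cf_y .
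\end{equation}
Consequently, for $s\le t\le r_0^\alpha$,
\begin{equation}\label{e:Phi}
\int_Dp(s,x,u)\Phi_t(u,y)\,du+\int_D\Phi_t(x,u)p(s,u,y)\,du\le C\Phi_t(x,y).
\end{equation}
\end{prop}
\pf We have $\varphi_z(\theta_+(z))=0$ and $\varphi_z(\theta_+(z)+\lambda_0)\ge c\lambda_0^2$, even at a double zero. So Lemma \ref{l:barrier} gives
$$
r^\alpha Lf_y\le\big(-c\,\omega^{\lambda_0-\alpha}\1_{(\omega\le1/4)}+C\omega^{\eps-\alpha}\big)f_y .
$$
Since $\lambda_0<\eps$, the right side is at most $(C'-c'\omega^{\lambda_0-\alpha})f_y$. Apply Lemma \ref{l:dynkin} on $D_n$ with $K=C'r^{-\alpha}$ and let $n\to\infty$. This proves \eqref{e:super}. The first inequality in \eqref{e:super} and its dual give \eqref{e:Phi}. \qed

\section{Sharp two-sided estimates of the heat kernel}\label{s:hk}

\subsection{Upper bound}
\begin{prop}\label{p:upper}
For $t\le r_0^\alpha$ we have $p(t,x,y)\le C\Phi_t(x,y)$.
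\end{prop}
\pf Fix $U\Subset D$. Let $M$ be the supremum of $p_U(t,x,y)/\Phi_t(x,y)$ over $t\le r_0^\alpha$ and $x,y\in U$. It is finite by \eqref{e:pU}. We will bound it independently of $U$.

Fix $t=r^\alpha\le r_0^\alpha$ and $x,y\in U$, and write $f=f_y$. Let $\kappa\in(0,1)$ and $E:=\{\td\ge\kappa r\}$. Constants that depend on $\kappa$ will carry a subscript. We have $|\nabla f|\le C_\kappa f/r$ on $\{\td\ge\kappa r/2\}$. So we can choose $a=c_\kappa r$ such that, for $u\in E$, we have $\delta(u)\ge5a$ and $f\ge(1-\kappa)f(u)$ on $B(u,a)$. For $\tau=c_\kappa't\le t/4$, put
$$
k(u,v):=\1_E(u)\,p_{B(u,a)}(\tau,u,v),\qquad k'(u,v):=p(\tau,u,v)-k(u,v)\ge0 .
$$
If $c'_\kappa$ is small enough, then \eqref{e:ball} and \eqref{e:super} give $k\le C_\kappa\Phi_t$ and
\begin{equation}\label{e:rem}
\int_Dk'(\cdot,v)f(v)\,dv\le3\kappa f+C\1_{E^c}f\le\big(3\kappa+C\kappa^{\alpha-\lambda_0}\omega^{\lambda_0-\alpha}\big)f .
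\end{equation}
For $s\in(0,t/4)$, let $t':=t-s-\tau\in[t/2,t]$. By the semigroup property and $p_U\le p$,
\begin{align*}
p_U(t,x,y)\le{}&\iint p(s,x,u)k(u,v)p(t',v,y)\,du\,dv\\
&+\iint p(s,x,u)k'(u,v)p_U(t',v,y)\,du\,dv .
\end{align*}
Two applications of \eqref{e:Phi} bound the first term by $C_\kappa\Phi_t(x,y)$. In the second term we use
$$
p_U(t',v,y)\le M\Phi_{t'}(v,y)\le CMt\,\wh h_r(y)f(v).
$$
Now average over $s\in(0,t/4)$ and apply \eqref{e:rem} and \eqref{e:super}. We obtain
$$
p_U(t,x,y)\le\big(C_\kappa+C(\kappa+\kappa^{\alpha-\lambda_0})M\big)\Phi_t(x,y).
$$
For small $\kappa$, independent of $U$, this gives $M\le C_\kappa+M/2$. Hence $M\le2C_\kappa$. \qed

\subsection{Lower bound}
\begin{lemma}\label{l:lift}
There are $\gamma_1,\kappa,c\in(0,1)$ such that for $r\le r_0$ and $x\in D$,
$$
\int_{D\cap B(x,r)\cap\{\delta\ge\kappa r\}}p(\gamma_1r^\alpha,x,u)\,du\ge c\,h_r(x).
$$
\end{lemma}
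\pf We first show that, for small $\gamma_1$ and $t=\gamma_1r^\alpha$,
\begin{equation}\label{e:mass}
P_t(h_r\1_{B(x,r)})(x)\ge c\,h_r(x).
\end{equation}
If $\td(x)>r/4$, this follows from \eqref{e:ball}. Otherwise, let $f=f_x$, $W'=\chi(|\cdot-x|/r)W_x$ and $g_\lambda=F_{\theta_++\lambda}[W']$ for $0\le\lambda\le\lambda_0$. Apply Lemma \ref{l:barrier} to $W_x+W'$ and to $W_x$, and subtract. Since $\varphi_z(\theta_+(z)+\lambda)\ge0$, we get
$$
Lg_\lambda\ge-Cr^{-\alpha}\omega^{\eps-\alpha}f,
$$
uniformly in $\lambda$. The function $g_\lambda$ has bounded support and $g_\lambda\le C\omega^\lambda f$. So for $\lambda,b>0$ and large $n$, Lemma \ref{l:dynkin} applies to $bf-g_\lambda$ on $D_n$. Let $n\to\infty$, then $b\to0$, then $\lambda\to0$. Using $Lf\le Cr^{-\alpha}f$, \eqref{e:super} and $g_\lambda\le g_0$, we find
$$
P_tg_0(x)\ge g_0(x)-Cr^{-\alpha}\int_0^tP_s(\omega^{\eps-\alpha}f)(x)\,ds .
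$$
For $a\in(0,1)$ we have $\omega^{\eps-\alpha}\le a^{\eps/2}\omega^{\lambda_0-\alpha}+a^{-\alpha}$. By \eqref{e:super}, the subtracted term is at most $C(a^{\eps/2}+a^{-\alpha}\gamma_1)f(x)$. Choose $a$ and then $\gamma_1$ to make it at most $f(x)/2$. Since $g_0(x)\ge f(x)$ and $g_0\le CW_x(x)h_r\1_{B(x,r)}$, we obtain \eqref{e:mass}.

We have $\theta_++\wh\theta_+\ge\alpha-1$, so $h_r\wh h_r\le C\omega^{\alpha-1}$. By Proposition \ref{p:upper} and \eqref{e:vol}, the set $\{\delta<\kappa r\}$ contributes at most $C\kappa^\alpha h_r(x)$ to the left side of \eqref{e:mass}. Choose $\kappa$ small, and note that $h_r\asymp1$ on $\{\delta\ge\kappa r\}$. \qed

\begin{lemma}\label{l:interior}
For each $\kappa\in(0,1)$ there are $\gamma_2,c>0$ such that $p(\gamma_2r^\alpha,x,y)\ge cr^\alpha w_r(x,y)$ whenever $\delta(x)\wedge\delta(y)\ge\kappa r$.
\end{lemma}
\pf Let $a=\kappa r/100$. Choose $\gamma_2$ so that the lower bound in \eqref{e:ball} is at least $1/2$ for $t\le\gamma_2r^\alpha$. Suppose first only that $\delta(x)$, $\delta(y)$ and $|x-y|$ are at least $5a$. Put $B=B(x,a)$ and $B'=B(y,a)$. In \eqref{e:FK}, keep the paths that leave $B$ by a jump into $B'$ and stay there. The L\'evy system formula gives
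$$
p(t,x,y)\ge\int_0^t\!\int_B\!\int_{B'}p_B(s,x,u)J(u,v)p_{B'}(t-s,v,y)\,dv\,du\,ds\ge ct\,w_r(x,y)
$$
for $t\le\gamma_2r^\alpha$. If $\delta(x)\wedge\delta(y)\ge\kappa r$ and $|x-y|<5a$, apply this at time $\gamma_2r^\alpha/2$ to the pairs $(x,u)$ and $(u,y)$. Then integrate over $10a<|u-x|<20a$. \qed

\noindent{\bf Proof of Theorem \ref{t:hk}:}
(1) Combine Lemma \ref{l:lift}, Lemma \ref{l:interior} and the dual of Lemma \ref{l:lift} by the semigroup property. This gives $p(t,x,y)\ge c\Phi_t(x,y)$ for $t=(\gamma_1+\gamma_2+\wh\gamma_1)r^\alpha$ and every $r\le r_0$. With Proposition \ref{p:upper}, the assertion follows for some $T>0$. On every bounded time interval,
$$
\int_D\Phi_t(x,u)\Phi_t(u,y)\,du\asymp\Phi_{2t}(x,y).
$$
Indeed, the upper bound follows from $h_r\wh h_r\le C\omega^{\alpha-1}$, \eqref{e:vol} and Lemma \ref{l:conv}. For the lower bound, integrate over $D\cap B(x,r)\cap\{\delta\ge cr\}$. So $T$ can be doubled any finite number of times.

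(2) By (1), $p(t,x,y)\asymp h_1(x)\wh h_1(y)$ for $1\le t\le3$. Also $0<\int_Dh_1\wh h_1<\infty$. For $t\ge2$ put
$$
A(t):=\iint\wh h_1(x)p(t-1,x,y)h_1(y)\,dx\,dy .
$$
Then $A\asymp1$ on $[2,4]$, and the semigroup property gives $A(t+s)\asymp A(t)A(s)$. By Fekete's lemma applied to $\log A\pm C$, we have $A(t)\asymp e^{-\lambda_1t}$ for some $\lambda_1\in\R$. Finally, $p(t,x,y)\asymp h_1(x)A(t-1)\wh h_1(y)$ for $t\ge3$.

(3) Let $\ell=|x-y|$ and $\Theta(r):=r^\alpha\Phi_{r^\alpha}(x,y)$. For $r\le\ell$, {\bf(A2)} gives
$$
\frac{\Theta(r)}{\Theta(\ell)}\le C\Big(\frac r\ell\Big)^{2\alpha}\Big(\frac{\delta_\ell(x)}{\delta_r(x)}\Big)^{\theta_+(\bar x)+b_1}\Big(\frac{\delta_\ell(y)}{\delta_r(y)}\Big)^{\wh\theta_+(\bar y)+b_2}.
$$
The last two exponents are uniformly smaller than $\alpha$, and $1\le\delta_\ell/\delta_r\le\ell/r$. For $\ell\le r\le r_1:=1+{\rm diam}(D)$, we have $\delta_r(x)\asymp\delta_r(y)\ge c|\bar x-\bar y|$. So Corollary \ref{c:holder} gives
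$$
\frac{\Theta(r)}{\Theta(\ell)}\asymp\Big(\frac\ell r\Big)^{d-\alpha}\Big(\frac{\delta_\ell(x)}{\delta_r(x)}\Big)^{(\theta_++\wh\theta_+)(\bar x)}\le\Big(\frac\ell r\Big)^{d-(\alpha\vee1)}.
$$
Since $d\ge2$, we conclude that
\begin{equation}\label{e:Theta}
\Theta(r)\le C\big((r/\ell)\wedge(\ell/r)\big)^c\,\Theta(\ell),\qquad r\le r_1 .
\end{equation}
Also $\Theta(r)\asymp\Theta(\ell)$ for $r\asymp\ell$. Hence $\int_0^{r_1}\Theta(r)dr/r\asymp\Theta(\ell)$. By (2), the times $t>r_1^\alpha$ contribute at most $C\Theta(r_1)\le C\Theta(\ell)$. \qed

\section{Behavior of $X$ at its lifetime}\label{s:life}

In this section $D$ is bounded and $L\1=0$. Since $b_2<1$, the function $\int_D|q(\cdot,y)|dy$ is locally bounded. Up to its exit time $\tau_n$ from $D_n$, the process $X$ is obtained from $Z$ by deleting the jumps to $D^c$ and by adding or deleting jumps according to $q$. Thus $X_{\tau_n}\in D$, $\zeta=\lim_n\tau_n$, and $p$ is the transition density of $X$.

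We use Lemma \ref{l:barrier} at a fixed scale $r$, with small constant exponents $\lambda\ge0$. This is allowed because $0\in I$. Every $u\in C_c^\infty(\R^d)$ is the difference of the admissible functions $u+C$ and $C$. Taking $W=1$, $\lambda=0$ and letting $x\to z$ along the normal shows that $\varphi_z(0)=0$. By Lemma \ref{l:phi} and Rolle's theorem,
\begin{equation}\label{e:m}
\theta_-=0\ \text{ where }m\le0,\qquad\theta_+=0\ \text{ and }\ m\le C|\theta_-|\ \text{ where }m\ge0 .
\end{equation}
By Corollary \ref{c:holder}, $m$ is continuous.

\medskip\noindent{\bf Proof of Theorem \ref{t:hit}:}
(1) Fix $x$ and $T$. Let $\delta(y)\le\delta(x)/2$ and $t\le T$. Since $\wh\theta_+\ge\alpha-1$ and $b_2<1$, Theorem \ref{t:hk} gives
$$
p(t,x,y)\le C_{x,T}\,t\,(\delta(y)+t^{1/\alpha})^{1-\alpha-b_2}\delta(y)^{\alpha-1}\le C_{x,T}\,\delta(y)^{\alpha-1}.
$$
Together with $P_t\1\le1$, this implies
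\begin{equation}\label{e:occ}
\E_x\int_0^{T\wedge\zeta}\delta(X_t)^{a-\alpha}dt<\infty\qquad\text{for every }a>0 .
\end{equation}

For $u\in C_c^\infty(\R^d)$ and small $\lambda\ge0$, put
$$
u_\lambda:=F_\lambda[u]+F_*[u],\qquad e_\lambda(y):=Lu_\lambda(y)-\varphi_{\bar y}(\lambda)\td(y)^{-\alpha}F_\lambda[u](y).
$$
Lemma \ref{l:barrier} gives $|e_\lambda|\le C\delta^{\eps-\alpha}$, uniformly in $\lambda$. We have $u_0=u$ and $e_0=Lu$. As $\lambda\to0$, $u_\lambda\to u$ boundedly and in $C^2_{\rm loc}(D)$, so $e_\lambda\to e_0$ pointwise.

By \eqref{e:occ}, the martingales $u(X_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}Lu(X_s)ds$, $t\le T$, are dominated by one integrable random variable. The upcrossing inequality shows that $u(X_t)$ converges as $t\uparrow\zeta$, a.s.\ on $\{\zeta\le T\}$. Taking $u$ equal to a coordinate function on $\overline D$, we see that $X_{\zeta-}$ exists. It lies in $\partial D$ because $X_{\tau_n}\notin D_n$.

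Now let $u\ge0$ and $0\le\phi\in C_c^\infty(0,\infty)$. Dynkin's formula gives
$$
\E_x[\phi(\tau_n)u_\lambda(X_{\tau_n})]=\E_x\int_0^{\tau_n}\big(\phi'(t)u_\lambda+\phi(t)Lu_\lambda\big)(X_t)\,dt .
$$
Let $n\to\infty$, using \eqref{e:occ}. For $\lambda>0$ the left side tends to $0$, because $u_\lambda$ vanishes on $\partial D$. For $\lambda=0$ it tends to $\E_x[\phi(\zeta)u(X_{\zeta-})]$. Subtract the two identities and let $\lambda\to0$. The terms containing $u_\lambda-u_0$ and $e_\lambda-e_0$ vanish by dominated convergence. Therefore
\begin{equation}\label{e:flux}
\E_x[\phi(\zeta)u(X_{\zeta-})]=-\lim_{\lambda\downarrow0}\int_0^\infty\!\!\int_D\phi(t)p(t,x,y)\varphi_{\bar y}(\lambda)\td(y)^{-\alpha}F_\lambda[u](y)\,dy\,dt .
\end{equation}

By \eqref{e:reg} and the coarea formula, the measures $\mu_\lambda(dy):=\lambda\td(y)^{\lambda-1}dy$ converge weakly on $\overline D$ to $\sigma$. The integral in \eqref{e:flux}, with its minus sign, equals
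$$
r^{-\lambda}\int_0^\infty\!\!\int_D\phi(t)u(y)\chi(\td(y)/r)\,\frac{p(t,x,y)}{\td(y)^{\alpha-1}}\,\big(-m(\bar y)+O(\lambda)\big)\,\mu_\lambda(dy)\,dt .
$$
For $t$ in the support of $\phi$, the quotient is at most $C\delta(y)^{|\theta_-(\bar y)|}$. So the term $O(\lambda)$ does not contribute to the limit. Where $m(\bar y)\ge0$ and $\delta(y)<1$, \eqref{e:m} gives
$$
m(\bar y)\,\delta(y)^{|\theta_-(\bar y)|}\le C\sup_{a\ge0}a\,\delta(y)^a\le C/|\log\delta(y)| .
$$
This tends to $0$ uniformly at the boundary, so these points do not contribute either. Where $m(\bar y)<0$, we have $\wh\theta_+(\bar y)=\alpha-1$. Theorem \ref{t:hk} then gives
$$
p(t,x,y)/\td(y)^{\alpha-1}\asymp k_t(x,y)\qquad\text{if }\delta(y)^\alpha\le t\wedge1,
$$
with constants independent of $t$ and $x$. The function $k_t(x,\cdot)$ is continuous on $\overline D$, and $m^-(\bar y)\to m^-(z)$ as $y\to z\in\partial D$. It follows that
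$$
\E_x[\phi(\zeta)u(X_{\zeta-})]\asymp\int_0^\infty\!\!\int_{\partial D}\phi(t)u(z)m^-(z)k_t(x,z)\,\sigma(dz)\,dt ,
$$
with constants independent of $x$, $\phi$ and $u$. By approximation, the two measures in \eqref{e:joint} are comparable on Borel rectangles, and hence on all Borel sets.

(2) If $m\ge0$, then \eqref{e:joint} gives $\zeta=\infty$ a.s. By \eqref{e:m}, $p(1,x,y)\asymp\delta(y)^{\wh\theta_+(\bar y)}$ uniformly in $x$. Doeblin's theorem gives a unique invariant probability measure. Integrating the last estimate against it gives the bounds on its density.

(3) Now $\{m<0\}$ is nonempty and relatively open, so it has positive surface measure. The measure in \eqref{e:joint} is finite, which forces $\lambda_1>0$. Hence $\P_x(\zeta>t)=P_t\1(x)\to0$. Integrating \eqref{e:joint} in $t$ gives the equivalence of the measures.

Let $d\ge2$ and $m(z)<0$. Then $\wh\theta_+(\bar y)=\alpha-1$ for $y$ near $z$. Divide \eqref{e:Theta} by $\delta(y)^{\alpha-1}$ and let $y\to z$. As in the proof of Theorem \ref{t:hk}(3), we get
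$$
\int_0^\infty k_t(x,z)\,dt\asymp|x-z|^{1-d}\,h_{|x-z|}(x).
$$
This proves \eqref{e:poisson}. \qed

\section{Resurrected and censored processes}\label{s:ex}

The following lemma is proved in the appendix.

\begin{lemma}\label{l:tangent}
The resurrected processes given by \eqref{e:Pi} and the censored process satisfy {\bf(A3)}, where $q_z$ and $V_z$ are obtained by the same construction in $H_z$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t:ex}:}
(1) Put $a:=\gamma-\beta>0$.

\emph{Condition {\bf(A1)}.} By \eqref{e:vol} and the existence of interior corkscrew balls, $N(w)\asymp\delta(w)^{-a}$ if $\delta(w)\le10\,{\rm diam}(D)$. For such $w$, the integrand in \eqref{e:q} is comparable to
\begin{equation}\label{e:integrand}
\delta(y)^{\beta-1}\,\delta(w)^a\,|w-x|^{-d-\alpha}\,|w-y|^{1-d-\gamma}.
\end{equation}
If $D$ is bounded, the remaining $w$ contribute at most $C\delta(y)^{\beta-1}$, which is at most $CR^{-d-\alpha}(\delta(y)/R)^{\beta-1}$.

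For $w\notin D$ we have $|w-x|+|w-y|\ge R/2$. On $\{|w-x|\le|w-y|\}$, the shell $|w-x|\asymp\ell\ge\delta(x)$ contributes at most
$$
C\delta(y)^{\beta-1}\ell^{a-\alpha}(R+\ell)^{1-d-\gamma}.
$$
On the complement, the shell $|w-y|\asymp\ell\ge\delta(y)$ contributes at most
$$
C\delta(y)^{\beta-1}\ell^{1-\beta}(R+\ell)^{-d-\alpha}.
$$
For $\ell\le2R$, integration over exterior corkscrew balls gives matching lower bounds. Summing over dyadic $\ell$, we get $q(x,y)\asymp R^{-d-\alpha}\sB(\delta(x)/R,\delta(y)/R)$, with $\sB$ as in \eqref{e:B}. We have $\sB\ge c$, and both arguments are comparable to $1$ if $|x-y|\le\delta(x)/2$. This proves {\bf(A1)}.

\emph{Condition {\bf(A2)}.} Write $\sB=s_2^{\beta-1}S_1(s_1)+S_2(s_2)$, where
$$
S_1(s)=\int_s^2u^{a-\alpha-1}du,\qquad S_2(s)=s^{\beta-1}\int_s^2u^{-\beta}du .
$$
Here $S_1(s)$ is comparable to $s^{a-\alpha}$, $\log(e/s)$ or $1$ according as $a<\alpha$, $a=\alpha$ or $a>\alpha$. Likewise $S_2(s)$ is comparable to $s^{\beta-1}$, $\log(e/s)$ or $1$ according as $\beta<1$, $\beta=1$ or $\beta>1$. For small $\kappa>0$ take
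$$
b_1=((\alpha-a)\vee0)+\kappa,\qquad b_2=((1-\beta)\vee0)+\kappa,\qquad b_0=b_1+\kappa .
$$
Then $\wt\sB$ is almost increasing and doubling. Since $\sB$ decreases in $s_1$, \eqref{e:b0} holds for $i=1$. If $\beta-1\le b_1$, then $s_2^{-b_0}\wt\sB$ is almost decreasing in $s_2$, which gives \eqref{e:b0} for $i=2$. If $\beta-1>b_1$, then $b_2=\kappa$, and this case follows from $\sB(s_1,s_2')\le C(1+(s_2'/s_1)^{b_1})$ and $\sB\ge c$.

\emph{Condition {\bf(A4)}.} In $H_z$, the integral of $g(y-w)$ over a hyperplane parallel to the boundary is a constant multiple of $(d_z(y)+|d_z(w)|)^{-\gamma}$. Hence the ratio $d_z(y)/|d_z(w)|$ at a return has a density proportional to $u^{\beta-1}(1+u)^{-\gamma}$, with total mass $\mathfrak p$. From height $1$, jumps to depth $v$ occur with intensity $\alpha c_z(1+v)^{-1-\alpha}$. Multiplying the two beta integrals and adding \eqref{e:phi0} gives \eqref{e:phi-ex}, as in \cite[Section 3]{KSV23}.

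We have $\varphi_z(0)=-(1-\mathfrak p)c_z\le0$. Moreover, $\varphi_z\to+\infty$ at both ends of $(-(1\wedge\beta),\alpha\wedge a)$. This convergence is uniform in $z$, because the jump intensities of $Z\cdot n_z$ in both directions are comparable to $1$. The interval $I$ is obtained by moving both ends inward by $\kappa$, so {\bf(A4)} holds for small $\kappa$. Differentiating \eqref{e:phi-ex} at $0$ gives $m$.

(2) Here {\bf(A1)} and {\bf(A2)} hold with $\sB=1$ and $b_0=b_1=b_2=0$. We have $\varphi_z=\varphi_z^0+c_z$. This function vanishes at $0$ and tends to $+\infty$ at $-1$ and $\alpha$, uniformly in $z$. So {\bf(A4)} holds, and differentiating \eqref{e:phi0} gives $m$. \qed

\begin{example}\label{ex:disc}{\rm
Let $\alpha=1$ and let $D$ be bounded. Consider either the censored process or the Neumann process ($\beta=\mathfrak p=1$, $g=\nu$). In both cases $m(z)=\pi c_z\cot(\pi\wh\rho_z)$ is the drift of $Z\cdot n_z$, which is an odd function of $n_z$. If $Z$ is symmetric, the boundary is never reached. If even one projection of $Z$ has a nonzero drift, the boundary is reached almost surely.

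For instance, let $D$ be the unit disc and $\nu(u)=|u|^{-3}(1+\frac12\cos(3\arg u))$. The drift of $Z\cdot n$ is
$$
\int_{|u|=1}(u\cdot n)\log\frac1{|u\cdot n|}\,\nu(u)\,\sigma(du)=-\frac\pi8\cos(3\arg n).
$$
Thus $m(z)=\frac\pi8\cos(3\arg z)$. The process ends its life on three of six alternating arcs. If it starts at the center, the density of $X_{\zeta-}$ is comparable to $(-\cos(3\arg z))\vee0$.
}\end{example}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{l:tangent}:}
There is nothing to prove for a half-space, so let $D$ be bounded. Put $a=\gamma-\beta$ and $\eta'=\frac12\min\{\eta,\eta\beta,a\}$. The letter $M$ denotes exponents that depend only on $d,\alpha,\beta,\gamma$. We first note that
\begin{equation}\label{e:flat}
\int_{B(z,\ell)}\big|\delta^{\beta-1}\1_D-d_z^{\,\beta-1}\1_{H_z}\big|\,du\le C\ell^{d+\beta-1+\eta'},\qquad\ell>0 .
\end{equation}
For $\ell$ bounded below this follows from \eqref{e:vol}. For small $\ell$, use \eqref{e:vol} in the slab $\{|d_z|\le\ell^{1+\eta/2}\}$. Outside the slab, $D$ and $H_z$ coincide and $\delta/|d_z|=1+O(\ell^{\eta/2})$.

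Let $s$ be small and $x,y\in K_z(s)$. Let $\Lambda=s^{-\kappa}$ with a small $\kappa>0$, and put
$$
\Omega:=\{w:|w-z|<\Lambda s,\ d_z(w)<-s/\Lambda\}\subset\overline D^c .
$$
Let $N_z$ and $\Pi_z$ be given by \eqref{e:Pi} for $H_z$. For $w\in\Omega$ and $u\in D\cup H_z$, we have $|u-w|\ge c\Lambda^{-2}(|u-z|+\Lambda s)$. Summing \eqref{e:flat} over dyadic shells gives
$$
|N(w)-N_z(w)|\le C\Lambda^M(\Lambda s)^{\eta'-a},\qquad\text{while}\qquad N_z(w)\ge c(\Lambda s)^{-a}.
$$
Also $\delta(y)/d_z(y)=1+O(s^{\eta/2})$. Hence $\Pi(w,y)/\Pi_z(w,y)=1+O(\Lambda^Ms^{\eta'})$ on $\Omega$.

If $w\notin D$ or $w\notin H_z$, then
\begin{equation}\label{e:sep}
|w-x|\wedge|w-y|\ge cs^{\eta_0}(s+|w-z|).
\end{equation}
So \eqref{e:integrand} is at most
$$
Cs^{\beta-1-M\eta_0}\,\delta(w)^a\,(s+|w-z|)^{1-2d-\alpha-\gamma}.
$$
The same bound holds for $H_z$, with $|d_z(w)|$ in place of $\delta(w)$. In particular, $q_z(x,y)\le Cs^{-d-\alpha-M\eta_0}$. An exterior point $w\notin\Omega$ either satisfies $|w-z|\ge\Lambda s$ or lies within $2s/\Lambda$ of the boundary. These points contribute at most $Cs^{-d-\alpha-M\eta_0}\Lambda^{-(a\wedge\alpha)}$ to $q$ and to $q_z$. This bound also covers the contribution $C\delta(y)^{\beta-1}$ of the points far from $D$. Altogether,
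$$
s^{d+\alpha}|q(x,y)-q_z(x,y)|\le Cs^{-M\eta_0}\big(\Lambda^Ms^{\eta'}+\Lambda^{-(a\wedge\alpha)}\big).
$$
Choose $\kappa$ small, and then $\eta_0$ small. The right side is then at most $Cs^{\eta_0}$.

For the censored process, $V_z=c_zd_z^{-\alpha}$. Use \eqref{e:sep} and \eqref{e:flat} with $\beta=1$ and $a=\alpha$ to get
$$
|V(x)-V_z(x)|\le\int_{D\triangle H_z}\nu(w-x)\,dw\le Cs^{\eta'-\alpha-M\eta_0}.
$$
This gives {\bf(A3)} for small $\eta_0$. \qed

\end{document}
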